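# A short proof of Flavell's local-to-global theorem for coprime automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Flavell's *Automorphisms of K-groups I* describes how the components of an $AC_G(a)$-invariant subgroup sit inside a finite K-group $G$. We give a short proof of the full theorem. It uses only textbook group theory and basic facts about the known simple groups. The two substantial theorems quoted in the original proof are replaced by a determinant computation and a congruence.

## 1. The theorem

All groups are finite. A *K-group* is a group all of whose simple sections are known simple groups. We write $\operatorname{sol}(G)$ for the largest solvable normal subgroup of $G$. The notation $F(G)$, $E(G)$, $F^*(G)$, $G^{(\infty)}$ is standard. The group $G$ is *constrained* if $E(G)=1$.

Let a group $A$ act on $G$.

- $G$ is *$A$-simple* if it is nonabelian and its only $A$-invariant normal subgroups are $1$ and $G$. It is *$A$-quasisimple* if it is perfect and $G/Z(G)$ is $A$-simple.
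- An *$A$-component* of $G$ is the product of an $A$-orbit of components. Equivalently, it is an $A$-invariant $A$-quasisimple subnormal subgroup.
- A *sol-component* is a perfect subnormal subgroup that maps onto a component of $G/\operatorname{sol}(G)$. An *$(A,\mathrm{sol})$-component* is the subgroup generated by an $A$-orbit of sol-components.

When $A=\langle a\rangle$ we write $a$-simple, $a$-component, and so on.

**Theorem.** *Let a group $A$ act on the K-group $G$, and let $a\in Z(A)$ have prime order $r$ not dividing $|G|$. Let $H$ be an $AC_G(a)$-invariant subgroup of $G$, and let $K$ be an $A$-component of $H$.*

*(a) There is a unique $(A,\mathrm{sol})$-component $\widetilde K$ of $G$ containing $K$.*

*(b) If $[K,a]=1$, then $K=E(C_{\widetilde K}(a))$.*

*(c) If $[K,a]\ne1$, then $K=[K,a]=\widetilde K$. In particular, $K$ is an $A$-component of $G$.*

*(d) If $\widetilde K$ is constrained, then $\widetilde K=KF(\widetilde K)$ and $[K,a]=1$. In particular, $K$ maps onto an $A$-component of $G/F(G)$.*

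*(e) If $L\ne\widetilde K$ is an $(A,\mathrm{sol})$-component of $G$ with $L=[L,a]$, then $[\widetilde K,L]=1$.*

### Previous work

For $A$ an elementary abelian $r$-group this is Theorem 9.1 of Flavell [F1]. (Numbering and comparisons refer to the arXiv version.) It builds on work of McBride [M]. It is partly generalized in [F4], and it is used in Flavell's proof [F5] of the Nonsolvable Signalizer Functor Theorem.

The proof in [F1] is the only one I know. It rests on three bodies of work:

1. Flavell's analysis [F2, Theorems A and 5.1] of modules for solvable groups with a coprime automorphism;
2. the theorem of Burgoyne, Griess and Lyons [BGL] on overgroups of centralizers of field automorphisms;
3. a classification of the invariant subgroups of $A$-quasisimple groups [F1, §§5–6].

### What is new

The proof below needs none of these.

1. Theorem A of [F2] is replaced by Lemma 5. By character orthogonality, the eigenspaces of $a$ differ by at most one irreducible summand. A perfect group has determinant $1$ on every eigenspace, and this controls the extra summand.
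2. The theorem of [BGL] is replaced by the congruence $(*)$ in Lemma 1.
3. We work with the single automorphism $a$ and bring in $A$ only at the end. This is why $A$ need not be abelian or of order prime to $|G|$.

Several ingredients are known, and I reprove them. Lemmas 2 and 6 are versions of [F1, Lemmas 4.3 and 3.11]; the use of rank one subgroups is credited there to Lyons. Lemma 3 is essentially the prime order case of Glauberman's character formula [Gl], proved by a Hall–Higman style count. Lemma 4 is a special case of the main theorem of [F3]. Lemmas 7 and 8, and the outline of Steps 1 and 3 in §5, adapt arguments from [F1, §§7–9].

## 2. Standard facts

The group $G$ in the Theorem is a nonsolvable K-group, so it has even order. We therefore assume throughout that **$a$ has odd prime order $r$, and the groups on which it acts are K-groups of order prime to $r$.** The first three facts below can be found in [KS].

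**(C) Coprime action.** We have $G=C_G(a)[G,a]$. If $N\trianglelefteq G$ is $a$-invariant, then $C_G(a)$ maps onto $C_{G/N}(a)$. For each prime $s$, every $a$-invariant $s$-subgroup lies in an $a$-invariant Sylow $s$-subgroup, and these Sylow subgroups are conjugate under $C_G(a)$.

Put $\operatorname{ind}(G)=|G:C_G(a)|$. It follows that $s$ divides $\operatorname{ind}(G)$ if and only if $a$ acts nontrivially on some $a$-invariant $s$-subgroup. Also, if $Y$ is an $a$-invariant section of $G$, then every prime dividing $\operatorname{ind}(Y)$ divides $\operatorname{ind}(G)$.

**(E) Components.** If $K$ is an $A$-component of $H$ and $N$ is an $A$-invariant subnormal subgroup of $H$, then $K\le N$ or $[K,N]=1$.

**(T) Three subgroups.** If $L$ is perfect and $[Y,L,L]=1$, then $[Y,L]=1$. In particular, if $K$ is $a$-quasisimple, then $[K,a]$ is $1$ or $K$.

**(S) Sol-components.** A perfect subnormal subgroup $X$ of $G$ equals $(X\operatorname{sol}(G))^{(\infty)}$, because a subnormal chain from $X$ to $X\operatorname{sol}(G)$ has solvable factors. So $X$ is determined by its image in $G/\operatorname{sol}(G)$. Hence the $(A,\mathrm{sol})$-components of $G$ correspond bijectively to the $A$-components of $G/\operatorname{sol}(G)$, and:

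- distinct $(A,\mathrm{sol})$-components normalize each other, commute modulo $\operatorname{sol}(G)$, and have solvable intersection;
- if $X$ is an $(A,\mathrm{sol})$-component, then $X/\operatorname{sol}(X)$ is $A$-simple, and every proper $A$-invariant subnormal subgroup of $X$ lies in $\operatorname{sol}(X)$.

## 3. Simple groups

Let $X$ be a known nonabelian simple group. We use the following facts from [GLS]; see in particular 2.2.7, 2.2.9, 2.2.10, 4.9.1 and 7.1.2 there. Groups of Lie type are taken in the adjoint version, and ${}^2B_2(q)=Sz(q)$.

**(K1)** $\operatorname{Out}(X)$ is solvable. The order of $X$ is divisible by $2$, and by $3$ or $5$.

**(K2)** If $a$ acts nontrivially on $X$, then $X={}^d\Sigma(q^r)$ is of Lie type, $a$ acts as a field automorphism, and $C_X(a)={}^d\Sigma(q)$.

**(K3)** The group ${}^d\Sigma(q)$ has trivial center. It is simple, with eight exceptions. The groups $A_1(2)$, $A_1(3)$, ${}^2B_2(2)$, ${}^2A_2(2)$ are solvable Frobenius groups with kernels of orders $3,4,5,9$. The groups $B_2(2)$, $G_2(2)$, ${}^2F_4(2)$, ${}^2G_2(3)$ have simple derived groups of index $2,2,2,3$.

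**(K4)** The group $F^*({}^d\Sigma(q))$ determines the type and $q$, up to generic isomorphisms such as $B_n(2^m)\cong C_n(2^m)$. The only exceptions are the six pairs
$$\{A_1(4),A_1(5)\},\quad \{A_1(7),A_2(2)\},\quad \{A_1(8),{}^2G_2(3)\},$$
$$\{A_1(9),B_2(2)\},\quad \{{}^2A_2(3),G_2(2)\},\quad \{{}^2A_3(2),B_2(3)\}.$$

**(K5)** The universal version of ${}^d\Sigma(q)$ has order $q^N\prod_i(q^{m_i}\pm1)$, divided by $q^4-1$ in type ${}^3D_4$. The exponents and signs depend only on the type.

An $a$-simple group $X$ is of one of three kinds. It may be simple and centralized by $a$. It may be as in (K2). Or it may be $Y\times Y^a\times\dots\times Y^{a^{r-1}}$ with $Y$ simple. In this last case, the *product case*, $C_X(a)\cong Y$ is a diagonal subgroup and $\operatorname{ind}(X)=|Y|^{r-1}$.

**Lemma 1.** *Let $X$ be $a$-simple and let $C=C_X(a)$.*

*(i) $C\ne1$ and $Z(C)=1$. If $C$ is nonsolvable, then $C'$ is simple.*

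*(ii) Let $H$ be $a$-invariant with $C\le H\le X$. If $K$ is an $a$-component of $H$ with $[K,a]\ne1$, then $K=X$.*

*Proof.* Part (i) is immediate from (K2) and (K3). In (ii) we have $H>C$.

In the product case, choose $1\ne h\in H$ whose support $I\subseteq\mathbb Z/r$ is as small as possible. Since $H>C$ and $C$ projects onto each factor, $|I|<r$. Suppose $I$ contains distinct elements $i,j$. Then $h'=h^{a^{j-i}}$ has support $I+j-i$, which contains $j$ and differs from $I$. After conjugating $h'$ by an element of $C$, we may assume that the $j$th coordinates of $h$ and $h'$ do not commute. Then $[h,h']\ne1$ has smaller support, a contradiction. So $|I|=1$, and the conjugates of $h$ under $C\langle a\rangle$ generate $X$. Thus $H=X=K$.

Now let $X={}^d\Sigma(q^r)$, of characteristic $\ell$. By (K5), a prime $s\ne\ell$ dividing $\operatorname{ind}(X)$ divides $(x^r-1)/(x-1)$ for some $x=\pm q^m$. Since $s\ne r$, the order of $x$ modulo $s$ is $r$. Hence
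$$s\equiv1\pmod r,\qquad\text{and so}\qquad s\ge2r+1.\tag{$*$}$$
Put $\overline K=K/Z(K)$. By (C), $(*)$ also holds for the primes $s\ne\ell$ dividing $\operatorname{ind}(\overline K)$. If $\overline K$ were in the product case, then $\operatorname{ind}(\overline K)$ would have two prime divisors at most $5$, by (K1). So $\overline K={}^e\Lambda(u^r)$ is as in (K2).

The group $D=C_K(a)$ is subnormal in $C$ and maps onto $C_{\overline K}(a)$ with central kernel. By (i), $D$ is not nilpotent. By (K3), $C$ is almost simple or Frobenius. So $D$ is almost simple with the same socle, or Frobenius with the same kernel. Thus $F^*(D)=F^*(C)$ and $Z(D)=1$, whence $D\cong{}^e\Lambda(u)$.

By (K4), either $\overline K\cong X$, so that $K=X$, or $\{C,D\}$ is one of the six pairs. In the latter case $3$ divides $|X|$, so $r\ge5$. But the characteristic of $\overline K$ is then a prime $s\le7$, different from $\ell$, that divides $\operatorname{ind}(\overline K)$. This contradicts $(*)$. ∎

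**Lemma 2.** *Let $X$ be as in (K2), let $C=C_X(a)$, and let $p$ be a prime. For some prime $t\notin\{2,p\}$, the group $X$ has an $a$-invariant cyclic $t$-subgroup $T$ with $[T,a]\ne1$. If $C$ is nonsolvable, then $T$ can be chosen to be inverted by an element of $C'$.*

*Proof.* Choose a standard subgroup $J$ of $X$ as follows.

- If $X$ is ${}^2B_2(q^r)$, ${}^2F_4(q^r)$ or $B_2(2^r)$, let $J=Sz(q^r)$. This is, respectively, $X$ itself, the derived group of a Levi factor, or the centralizer of the involutory graph automorphism.
- If $X={}^2G_2(q^r)$, let $J=C_X(z)'\cong PSL_2(q^r)$ for an involution $z\in C$.
- Otherwise, let $J$ be the subgroup $SL_2(q^r)$ or $PSL_2(q^r)$ belonging to the highest root of $\Sigma$.

Then $J$ is $a$-invariant and $C_J(a)$ is the corresponding group over $\mathbb F_q$. So $\operatorname{ind}(J)$ is divisible by
$$\frac{q^r-1}{q-1}\qquad\text{and}\qquad\frac{v^r+1}{v+1},$$
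where $v=q^2$ in the Suzuki case and $v=q$ otherwise. These two numbers are odd, coprime and greater than $1$. Let $t\ne p$ be a prime dividing one of them, and let $T$ be an $a$-invariant Sylow $t$-subgroup of $J$. Then $[T,a]\ne1$.

As $t\nmid 2q$, the group $T$ is cyclic and is inverted by an element of $J$; in the Suzuki case $C_J(T)$ has odd order [H, II.8], [Su]. Since $\operatorname{Aut}(T)$ is abelian, $a$ centralizes $N_J(T)/C_J(T)$. By (C), some $w\in C_J(a)$ inverts $T$, and we may take $w$ to be a $2$-element.

Let $C$ be nonsolvable. By (K3), $w\in C'$ unless $C$ is $G_2(2)$, $B_2(2)$ or ${}^2F_4(2)$, where $|C:C'|=2$. In the first case $C_J(a)$ lies in the perfect subgroup $SL_3(2)$ of $C$ belonging to the long roots. In the other two cases $w$ is an involution of $Sz(2)$, the Frobenius group of order $20$, and so is a square. Thus $w\in C'$ in all cases. ∎

## 4. Modules

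In this section $V$ is a finite-dimensional module for the semidirect product $G\langle a\rangle$, over a field of prime characteristic $p\ne r$. We put $V_0=C_V(a)$.

In Lemma 3 the field is algebraically closed. We may also assume this in proving Lemmas 4–6, by extending scalars. Then $V=V_0\oplus\dots\oplus V_{r-1}$, where $V_i$ is the $\zeta^i$-eigenspace of $a$ for a primitive $r$th root of unity $\zeta$. Each $V_i$ is a $C_G(a)$-module.

**Lemma 3.** *Suppose that $p\nmid|G|$ and $V$ is irreducible. Then either the $C_G(a)$-modules $V_i$ are all isomorphic, or $r-1$ of them are isomorphic and the remaining one is obtained from these by adding or deleting one irreducible summand.*

*Proof.* As $p\nmid r|G|$, we may compute with ordinary characters. Let $\chi$ be the character of $V$, and let $\theta_i$ be the character of $C=C_G(a)$ on $V_i$.

The set $\Delta=\{a^jc: 0<j<r,\ c\in C\}$ has $|G:C|$ conjugates. They lie outside $G$ and are pairwise disjoint, since $a^j$ is the $r$-part of $a^jc$. The sum of $|\chi|^2$ over $G\langle a\rangle$ is $r|G|$, and the sum over $G$ is at least $|G|$. Since $\chi(a^jc)=\sum_i\zeta^{ij}\theta_i(c)$, we get
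$$r-1\ \ge\ \frac1{|C|}\sum_{x\in\Delta}|\chi(x)|^2\ =\ r\sum_i\|\theta_i\|^2-\Big\|\sum_i\theta_i\Big\|^2\ =\ \sum_{i<j}\|\theta_i-\theta_j\|^2 .$$
Suppose exactly $m<r$ of the $\theta_i$ equal $\theta_0$. Pairing these with the others gives $m(r-m)\ge r-1$ nonzero terms on the right. So $m\in\{1,r-1\}$, each of these terms equals $1$, and all other terms vanish. ∎

**Lemma 4.** *If $G=[G,a]$ is perfect and $V_0=0$, then $G$ centralizes $V$.*

*Proof.* Factor out $C_G(V)$, and suppose $G\ne1$. Let $T$ be an $a$-invariant $t$-subgroup, where $t\notin\{2,p\}$ is prime. Let $W$ be an irreducible $T\langle a\rangle$-submodule of $V$.

As $W_0=0$, Lemma 3 shows that either only one $W_i$ is nonzero, or $r-1$ divides $\dim W$. The latter is impossible, because $\dim W$ divides the odd number $r|T|$. So $a$ is scalar on $W$, and $[T,a]$ centralizes $W$. By Maschke's theorem, $[T,a]=1$.

Hence $\operatorname{ind}(G)$ is a $\{2,p\}$-number. So is $\operatorname{ind}(X)$, where $X=[X,a]$ is an $a$-simple quotient of $G$. If $X$ is simple, this contradicts Lemma 2. In the product case it contradicts Burnside's two-prime theorem. ∎

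The next lemma is the key step.

**Lemma 5.** *Let $K\le C_G(a)$ be a perfect subgroup that centralizes $V_0$. Let $Q\le G$ be a $K\langle a\rangle$-invariant $s$-subgroup, for a prime $s\ne p$, with $[C_Q(a),K]=1$. Then $[Q,K]$ centralizes $V$.*

*Proof.* We may assume $G=QK$. Since $[Q,K]$ is a $p'$-group, we may pass to composition factors and assume $V$ is irreducible.

By Burnside's two-prime theorem, the perfect group $K$ is generated by its elements of order prime to $ps$. Let $k$ be such an element. It suffices to show that $[Q,k]$ centralizes $V$. Put $N=Q\langle k\rangle$, a $p'$-group with $C_N(a)=C_Q(a)\times\langle k\rangle$. On any irreducible $C_N(a)$-module $B$ the element $k$ acts as a scalar, and $\dim B$ is a power of $s$.

Suppose first that $V_0=0$. Let $W$ be an irreducible $N\langle a\rangle$-submodule of $V$. By Lemma 3, the nonzero $W_i$ are all isomorphic to one irreducible $C_N(a)$-module. So $k$ is scalar on $W$, and $[Q,k]$ centralizes $W$. Maschke's theorem finishes this case.

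Now suppose $V_0\ne0$. Choose an irreducible $Q\langle a\rangle$-submodule $W$ with $W_0\ne0$. For $x\in K$, the irreducible $Q\langle a\rangle$-submodule $Wx$ contains $W_0$, so $Wx=W$. Hence $W=V$, and Lemma 3 applies to $N$ and $V$.

So each $V_i$ is isomorphic, as a $C_N(a)$-module, either to a summand of $V_0$ or to $V_0\oplus B$ with $B$ irreducible. In the first case $k$ centralizes $V_i$. In the second, let $k$ act on $B$ as the scalar $\mu$. Since $V_i$ is a module for the perfect group $K$,
$$1=\det(k|_{V_i})=\mu^{\dim B}.$$
The order of $\mu$ is prime to $s$, so $\mu=1$. Thus $k$ centralizes $V$. ∎

**Lemma 6.** *Let $k\in C_G(a)$ centralize $V_0$. Let $T\le G$ be an abelian $p'$-subgroup normalized by $a$ and $k$. Then $[T,k,a]$ centralizes $V$.*

*Proof.* The space $V$ is spanned by eigenvectors for $T$. Let $v$ be one, with character $\lambda$. Since $[T,k,a]\le[T,k]\cap[T,a]$, it suffices to show that $a$ or $k$ fixes $\lambda$.

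If $a$ does not, then $v,va,\dots,va^{r-1}$ are eigenvectors with distinct characters. The element $k$ fixes their sum, so it permutes these $r$ characters. This permutation commutes with an $r$-cycle and has order prime to $r$, so it is trivial. ∎

**Lemma 7.** *Let $G=[G,a]$ be $a$-quasisimple and faithful on $V$, and let $V$ be irreducible for $G\langle a\rangle$. Then no perfect subnormal subgroup $K\ne1$ of $C_G(a)$ centralizes $V_0$.*

*Proof.* Suppose that $K$ does. Put $\overline G=G/Z(G)$. By Lemma 1(i), $\overline K=C_{\overline G}(a)'$.

Suppose $\overline G$ is simple. Take a cyclic $t$-subgroup $\overline T$ as in Lemma 2, inverted by the image of some $k\in K$. The preimage of $\overline T$ in $G$ is abelian; let $T$ be its Sylow $t$-subgroup. Then $[T,k,a]$ maps onto $[\overline T,a]\ne1$, contrary to Lemma 6.

So $G$ is a central product $YY^a\cdots Y^{a^{r-1}}$ with $Y$ quasisimple. The map $\delta(y)=yy^a\cdots y^{a^{r-1}}$ is a homomorphism $Y\to C_G(a)$. The perfect groups $\delta(Y)$ and $K$ agree modulo $Z(G)$, so they are equal.

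Let $P\ne1$ be a Sylow subgroup of $Y$ for a prime other than $p$, and let $B$ be a maximal abelian subgroup of $P$. Then $N_Y(B)\ne C_Y(B)$. Indeed, if $B<P$ then $N_P(B)>B=C_P(B)$, and if $B=P$ we apply Burnside's transfer theorem. Choose $b\in B$ and $n\in N_Y(B)$ with $z=[b,n]\ne1$.

Apply Lemma 6 to $T=BB^a\cdots B^{a^{r-1}}$ and $k=\delta(n)$. It shows that $a$ fixes $z=[b,k]$. So $z\in Y\cap Y^a\le Z(G)$, and $1\ne z^r=\delta(z)\in K$. Then $C_V(z^r)$ is a proper submodule containing $V_0$. Hence $V_0=0$, contrary to Lemma 4. ∎

## 5. Proof of the Theorem

One commutator lemma serves for both (c) and (e).

**Lemma 8.** *Let $K$ and $Y$ be $a$-invariant subgroups of $G$, with $K$ perfect. Suppose that $N=[K,Y]$ is solvable and that $K$ centralizes $C_N(a)$. If one of $K,Y$ is a perfect group $L$ with $L=[L,a]$, then $N=1$.*

*Proof.* We may assume $G=\langle K,Y\rangle$, so that $N\trianglelefteq G\langle a\rangle$. Suppose $N\ne1$. Passing to a quotient, we may assume that $N$ is a minimal normal subgroup of $G\langle a\rangle$, and so is elementary abelian.

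The actions of $K$ and $Y$ on $N$ commute, so $C_N(K)\trianglelefteq G\langle a\rangle$. By (T), $C_N(K)\ne N$. Hence $C_N(a)\le C_N(K)=1$. By Lemma 4, $L$ centralizes $N$. Now (T) gives $N=1$, a contradiction. ∎

We now prove the Theorem. Replacing $H$ by $HC_G(a)$, we may assume $C_G(a)\le H$. Applying (E) to $H\cap\operatorname{sol}(G)$ gives
$$[K,\,C_{\operatorname{sol}(G)}(a)]=1.\tag{1}$$
In Steps 1–3 we assume $A=\langle a\rangle$.

**Step 1. $K$ lies in an $(a,\mathrm{sol})$-component $X$ of $G$.**

By (C) and (S), we may assume $\operatorname{sol}(G)=1$. Then $C_G(E(G))=1$, so $[K,X]\ne1$ for some $a$-component $X$ of $G$. Suppose $K\not\le X$. By (E), applied to $X\cap H$, the group $K$ centralizes $C=C_X(a)$.

The simple factors of $X$ are exactly the components of $G$ not centralized by $C$, so $K$ permutes them. There are $1$ or $r$ of them, and $a$ permutes the $K$-orbits transitively. As $r\nmid|K|$, it follows that $K$ normalizes each factor.

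By (K1), the perfect group $K$ induces inner automorphisms on $X$. These form an $a$-invariant $a$-quasisimple subgroup $K_0\le X$ that centralizes $C$. Then $C_{K_0}(a)\le Z(C)=1$. This contradicts Lemma 1(i) for $K_0/Z(K_0)$.

In Steps 2 and 3 we put $S=\operatorname{sol}(X)$ and $\overline X=X/S$. Note that $S\le\operatorname{sol}(G)$.

**Step 2. If $[K,a]\ne1$, then $K=[K,a]=X$.**

By (T), $K=[K,a]$. Lemma 1(ii), applied to $\overline{H\cap X}\le\overline X$, gives $X=KS$. By (1) and Lemma 8, $[K,S]=1$. So $K\trianglelefteq X$, and $K=X$ by (S).

**Step 3. If $[K,a]=1$, then $\overline K=C_{\overline X}(a)'$, and either $X$ is $a$-quasisimple or $X=KF(X)$.**

The group $K$ is subnormal in $C_X(a)$, so Lemma 1(i) gives the first assertion.

We claim that $[X,a]$ centralizes every chief factor $V$ of $X\langle a\rangle$ below $S$. Suppose this fails for some $V$, an elementary abelian $p$-group, and put $X^*=X/C_X(V)$. Then $[X^*,a]\ne1$ and $O_p(X^*)=1$. By (S), $C_X(V)\le S$. So $K^*\ne1$ and $F(X^*)=F(S^*)$.

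By (1) and (C), $K^*$ centralizes both $C_V(a)$ and $C_{S^*}(a)$. Lemma 5, applied to each Sylow subgroup of $F(X^*)$, shows that $K^*$ centralizes $F(X^*)$. So the centralizer of $F(X^*)$ in $X$ is a nonsolvable $a$-invariant normal subgroup. By (S), it is $X$.

The Fitting subgroup of a solvable group contains its own centralizer, so $S^*=F(X^*)=Z(X^*)$. Thus $X^*$ is $a$-quasisimple, and $X^*=[X^*,a]$ by (T). This contradicts Lemma 7, and the claim follows.

If $[X,a]=X$, the claim gives $[S,X,\dots,X]=1$. Then $[S,X]=1$ by (T), so $X$ is $a$-quasisimple.

Otherwise $[X,a]\le S$ by (S), and the claim shows that $[X,a]$ is nilpotent. Then $X=C_X(a)F(X)$, so $KF(X)$ is subnormal in $X$. By (S), $X=KF(X)$.

**Step 4. The general case.**

Let $K_1,\dots,K_n$ be the $a$-components of $K$. They are $a$-components of $H$. Since $a\in Z(A)$, the group $A$ permutes them transitively. By Step 1 and (S), each $K_i$ lies in a unique $(a,\mathrm{sol})$-component $X_i$ of $G$.

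*(a)* The group $A$ permutes the $X_i$ transitively. So $\widetilde K=X_1\cdots X_n$ is an $(A,\mathrm{sol})$-component containing $K$. It is unique by (S).

*(b)* Put $E=E(C_{\widetilde K}(a))$. As $K$ is subnormal in $C_G(a)$, we have $K\trianglelefteq E$. Modulo $\operatorname{sol}(G)$, the group $\widetilde K$ is the direct product of the distinct $\overline{X_i}$. By Step 3, the image of $C_{\widetilde K}(a)'$ is therefore the image of $K$. So $E/K$ is solvable. Since $E$ is perfect, $E=K$.

*(c)* If $[K,a]\ne1$, then $[K_i,a]\ne1$ for every $i$. By Step 2, $K_i=[K_i,a]=X_i$. Hence $K=[K,a]=\widetilde K$.

*(d)* If $E(\widetilde K)=1$, then no $X_i$ is $a$-quasisimple. By Steps 2 and 3, $[K_i,a]=1$ and $X_i=K_iF(X_i)$ for every $i$. Since $F(X_i)\le F(\widetilde K)\le F(G)$, we get $\widetilde K=KF(\widetilde K)$. Moreover $KF(G)=\widetilde KF(G)$ is subnormal in $G$, which gives the last assertion.

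*(e)* By (S), $[K,L]\le\operatorname{sol}(G)$. By (1) and Lemma 8, $[K,L]=1$. Since $\widetilde K$ normalizes $L$, the group $C_{\widetilde K}(L)$ is an $A$-invariant normal subgroup of $\widetilde K$ containing $K$. By (S), it equals $\widetilde K$. ∎

## References

[BGL] N. Burgoyne, R. Griess and R. Lyons, *Maximal subgroups and automorphisms of Chevalley groups*, Pacific J. Math. 71 (1977), 365–403.

[F1] P. Flavell, *Automorphisms of K-groups I*, arXiv:1609.01969 (2016); J. Algebra 498 (2018), 71–101.

[F2] P. Flavell, *Automorphisms of soluble groups*, Proc. London Math. Soc. 112 (2016), 623–650.

[F3] P. Flavell, *A Hall–Higman–Shult type theorem for arbitrary finite groups*, Invent. Math. 164 (2006), 361–397.

[F4] P. Flavell, *Automorphisms of K-groups II*, arXiv:1609.02380.

[F5] P. Flavell, *A new proof of the Nonsolvable Signalizer Functor Theorem*, arXiv:1609.08311.

[Gl] G. Glauberman, *Correspondences of characters for relatively prime operator groups*, Canad. J. Math. 20 (1968), 1465–1488.

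[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[KS] H. Kurzweil and B. Stellmacher, *The Theory of Finite Groups: An Introduction*, Springer, 2004.

[M] P. P. McBride, *Nonsolvable signalizer functors on finite groups*, J. Algebra 78 (1982), 215–238.

[Su] M. Suzuki, *On a class of doubly transitive groups*, Ann. of Math. 75 (1962), 105–145.
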